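# Extremal elements and quadrangular algebras: exponentials over rings and a converse in every characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A nonzero element $z$ of a Lie algebra $L$ over a field $k$ is *extremal* if there is a linear form $g_z$ with
$$[z,[z,m]]=2g_z(m)z,\tag{1}$$
$$[[z,m],[z,n]]=g_z([m,n])z+g_z(n)[z,m]-g_z(m)[z,n].\tag{2}$$
The Jacobi identity then gives
$$[z,[m,[z,n]]]=g_z([m,n])z-g_z(n)[z,m]-g_z(m)[z,n].\tag{3}$$
We take $g_z=0$ when possible, and call $z$ *pure* otherwise. If extremal elements generate $L$, there is a unique invariant symmetric bilinear form $g$ with $g_z=g(z,\cdot)$ for all extremal $z$ [CI, Proposition 20]. Putting $m=z$ in (2) shows that $g(z,z)=0$.

Over a commutative ring, we make an invariant symmetric bilinear form $g$, possibly degenerate, part of the data. We call $z$ extremal if $g(z,z)=0$ and (1), (2) hold with $g_z=g(z,\cdot)$.

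Extremal elements $x,y$ with $g(x,y)=1$ form a *hyperbolic pair*. Such a pair defines a grading $L=L_{-2}\oplus\dots\oplus L_2$. For $l\in L_1$, an *$l$-exponential* is an automorphism $1+\operatorname{ad}l+\alpha_2+\alpha_3+\alpha_4$, where $\alpha_j$ has degree $j$.

Independent commuting extremal elements $x,c$ form a *symplectic pair* if no $\lambda x+\nu c$ with $\lambda\nu\ne0$ is extremal.

### Previous results

De Medts and Meulewaeter [DMM] state the following for a simple Lie algebra $L$ over a field.

* **Theorem A.** Exponentials exist if, over some Galois extension $k'\neq\mathbb F_2$, the algebra is simple, is generated by pure extremal elements, and has lines in its extremal geometry.
* **Theorem C.** Suppose that $|k|\ge3$, that $L$ is generated by pure extremal elements, that it has a symplectic pair, and that it acquires lines over a Galois extension of degree at most 2. Then two components of a $5\times5$-grading of $L$ carry a quadrangular algebra.

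They expect, but do not prove, that this quadrangular algebra determines $L$. In characteristic not 2, the hypothesis on lines excludes only the finitary symplectic algebras [CF].

Their Theorem B concerns cubic norm pairs and is not treated here. Smet [S] and De Medts–Wiedemann [DMW] have since constructed Lie algebras and exponentials from cubic norm pairs over rings. The latter note that the method of Theorem A does not simply extend to rings.

Quadrangular algebras have been related to Freudenthal triple systems and structurable algebras in characteristic not 2 or 3 [BDM], and to algebraic groups through their classification [W, MW]. I know of no earlier uniform construction of their Lie algebras covering characteristics 2 and 3.

### New results

**Theorem 1.** *Let $(L,g)$ be a Lie algebra over any commutative ring, generated by extremal elements. For every hyperbolic pair and every $l\in L_1$ there is an $l$-exponential. Over a field, it suffices that $L\otimes k'$ be generated by extremal elements for some Galois extension $k'/k$.*

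Call commuting extremal elements $x,c$ a *polar pair* if
$$[x,[c,m]]\neq g(c,m)x+g(x,m)c\quad\text{for some }m.$$
In the simple algebras below, every symplectic pair is polar (§6).

Quadrangular algebras are recalled in §4. We call one *strict* if its cubic axiom can be linearized. This is automatic unless $k=\mathbb F_2$.

**Theorem 2.** *Let $k$ be any field. Dimensions may be infinite.*

*(a) Every strict nondegenerate quadrangular algebra $\Xi=(V,Q,T,e,X,\cdot,h,\theta)$ defines a simple Lie algebra $L(\Xi)$, whose bracket is explicit in $T,e,\cdot,h$. It is generated by pure extremal elements and has a polar pair. It has a $5\times5$-grading with*
$$L_{\pm2,0}\cong L_{0,\pm2}\cong k,\qquad L_{\pm1,\pm1}\cong V,\qquad L_{\pm1,0}\cong L_{0,\pm1}\cong X.$$

*(b) Every simple Lie algebra that is generated by pure extremal elements and has a polar pair is isomorphic to some $L(\Xi)$.*

Theorem 1 removes simplicity, the lines and the base field from Theorem A. Theorem 2 removes the conditions on $|k|$ and on lines from Theorem C, proves the expected reconstruction, and proves the converse. No classification is used.

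The proofs in [DMM] use a uniqueness statement for exponentials that fails in characteristic 2 (§7), so we do not rely on their results. We do borrow their idea of using two commuting hyperbolic pairs, and their definitions of $\cdot$ and $h$.

## 2. Proof of Theorem 1

Work over a commutative ring $R$. For extremal $z$, expansion using (1) and (2) shows that
$$\exp(z):m\mapsto m+[z,m]+g(z,m)z$$
is an automorphism preserving $g$, with inverse $\exp(-z)$. Since $[z,z']=\exp(z)z'-z'-g(z,z')z$, the span of the extremal elements is a subalgebra.

**Lemma 3.** *Let $y,z$ be extremal, put $\gamma=g(y,z)$, and suppose $s=1-\gamma$ is a unit. Put $Y=\operatorname{ad}y$, $Z=\operatorname{ad}z$, $p=[y,z]$ and $\beta=\exp(-z/s)\exp(y)\exp(z)$. With $a=g(y,m)$, $b=g(p,m)$, $c=g(z,m)$,*
$$\beta m=m+Ym+YZm-s^{-1}ZYm+(a+b+\gamma c)y+s^{-1}(a+b)p+s^{-2}\gamma az.\tag{4}$$

*Proof.* We have
$$n:=\exp(y)\exp(z)m=m+Zm+cz+Ym+YZm+cp+(a+b+\gamma c)y.$$
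By (1) and (3), $Zp=-2\gamma z$ and $ZYZm=-bz+cp-\gamma Zm$. Hence
$$Zn=sZm+ZYm+(2sc-b)z+(sc-a-b)p,\qquad g(z,n)=s^2c-sb+\gamma a.$$
Substitute these in $\beta m=n-s^{-1}Zn+s^{-2}g(z,n)z$. ∎

**The grading.** Over fields this is due to [CI]. Fix a hyperbolic pair $(x,y)$ and put $H=[x,y]$, $\xi=\operatorname{ad}x$, $\eta=\operatorname{ad}y$. Define $L_{-2}=Rx$, $L_2=Ry$ and
$$L_1=\{m:\eta m=0,\ \eta\xi m=-m\},\qquad L_{-1}=\{m:\xi m=0,\ \xi\eta m=-m\},$$
$$L_0=\{m\perp x,y:\ [m,y]=\chi y,\ [m,x]=-\chi x\text{ for some }\chi\in R\}.$$
By invariance, $L_{\pm1}\perp x,y,H$. The element $H$ acts on $L_i$ as $i$.

For $m\perp x,y$, put $\nu=g(H,m)$, $m_1=\nu H-\eta\xi m$ and $m_{-1}=\nu H-\xi\eta m$. By (1) and (3),
$$\eta m_1=0,\quad \xi m_1=\xi m+\nu x,\quad \xi m_{-1}=0,\quad \eta m_{-1}=\eta m-\nu y.$$
Thus $m_{\pm1}\in L_{\pm1}$ and $m-m_1-m_{-1}\in L_0$. So $L=\sum L_i$.

Apply (4) over $R[s,s^{-1}]$ with $z=(1-s)x$. In each of the five cases it gives
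$$\beta m=s^i\exp(sy)m\qquad(m\in L_i).\tag{5}$$
So the automorphism $\varphi_s=\exp(-sy)\beta$ acts on $L_i$ as $s^i$. It follows that the sum is direct, that it is a grading, and that $L_i\perp L_j$ unless $i+j=0$.

**Existence.** The product of an $l$-exponential and an $l'$-exponential is an $(l+l')$-exponential. Extremal elements span $L$, and $L_1=[y,L_{-1}]$. So it suffices to treat $l=[y,z_{-1}]$, where $z_{-1}$ is the degree $-1$ component of an extremal element $z$.

Replace $z$ by $tz$, with $t$ an indeterminate. Now $s=1-\gamma$ has constant term 1, so $L[t]$ embeds in $L[t,s^{-1}]$. Lemma 3 applies to the latter algebra.

The lowest component of $z$ is $\gamma x$. Hence no term of (4) lowers degrees, and the degree 0 part of $\beta$ is unchanged when $z$ is replaced by $\gamma x$. By (5), this part is $\varphi_s$. Thus
$$\alpha:=\beta\varphi_s^{-1}=1+\alpha_1+\dots+\alpha_4.$$
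For $m\in L_0$ we have $a=0$, $b=\gamma\chi$ and $ZYm=\chi p$, so
$$\alpha m=m+YZm-\chi p+(\gamma c-s\chi)y.\tag{6}$$
Taking $m=H$ gives $\alpha_1H=[y,z_{-1}]-2[y,z_{-1}]=-l$. Since $\alpha_1$ is a derivation of degree 1,
$$\alpha_1=[\operatorname{ad}H,\alpha_1]=-\operatorname{ad}(\alpha_1H)=\operatorname{ad}l.$$

The map $\alpha$ preserves $L[t]$. On $L_1\oplus L_2$ it is $1+\operatorname{ad}l$, and on $L_0$ it is given by (6). On $L_{-1}$ it is $s\beta$, with $a=0$ in (4), and on $L_{-2}$ it is $s^2\beta$. None of these has a denominator. Setting $t=1$ gives a unipotent Lie endomorphism of $L$, which is the required automorphism.

**Descent.** Suppose $R=k$ is a field and $L\otimes k'$ is generated by extremal elements. By uniqueness, $g$ is defined over $k$. The construction above uses finitely many elements, so it gives an $l$-exponential over a finite Galois subextension, which we rename $k'$.

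Let $U_j$ be the group of automorphisms $1+\alpha_j+\alpha_{j+1}+\cdots$ of $L\otimes k'$. The $l$-exponentials form a torsor under $U_2$. For $j=2,3,4$, taking $\alpha_j$ embeds $U_j/U_{j+1}$ in the derivations of degree $j$.

If $j\ne0$ in $k$, the image is $\operatorname{ad}(L_j\otimes k')$, because $j\alpha_j=-\operatorname{ad}(\alpha_jH)$. Otherwise $j$ is a power of the characteristic. Conjugation by $\varphi_\lambda$ then makes the image a $k'$-vector space, with $\lambda$ acting as $\lambda^j$.

In both cases the Galois action is semilinear, so $H^1$ vanishes by additive Hilbert 90. Hence $H^1(\operatorname{Gal}(k'/k),U_2)$ is trivial, and the torsor has a fixed point. ∎

## 3. Ternary spaces

From now on $k$ is a field. Let $W\ne0$ carry a nondegenerate alternating form $\omega$ and a bilinear map $\mu:W\times W\to\operatorname{End}W$. Put
$$F_{1234}=F(m_1,m_2,m_3,m_4)=\omega(\mu(m_1,m_2)m_3,m_4).$$
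For a multilinear form $\Phi$, write $D\cdot\Phi=\sum_i\Phi(\dots,Dm_i,\dots)$. Call $D$ *skew* if $D\cdot\omega=0$. Call it a *derivation* if $D\cdot\omega=\chi\omega$ and $D\cdot F=2\chi F$ for some scalar $\chi=\chi(D)$. Given the first condition, the second says
$$[D,\mu(m,n)]=\mu(Dm,n)+\mu(m,Dn)-\chi\mu(m,n).\tag{7}$$

We call $W$ a *ternary space* if every $\mu(m,n)$ is a derivation and
$$F_{1234}-F_{2134}=F_{1234}-F_{1243}=\omega_{12}\omega_{34},\qquad F_{1234}-F_{1324}=\omega_{14}\omega_{23}.\tag{S}$$
These are Faulkner's ternary algebras with nondegenerate form [F]. Two consequences of (S) will shorten our computations:

* Two forms satisfying (S) differ by a symmetric form.
* If $D\cdot\omega=\chi\omega$, then $D\cdot F-2\chi F$ is symmetric.

Call a 5-grading of a Lie algebra $\mathcal L$ *standard* if $\mathcal L_{-2}=kx$, $\mathcal L_2=ky$, $\mathcal L_1\neq0$, and $H=[x,y]$ acts on $\mathcal L_i$ as $i$. On $W=\mathcal L_1$ put
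$$m^\flat=[x,m],\qquad [m,n]=\omega(m,n)y,\qquad \mu(m,n)=\operatorname{ad}[m^\flat,n]|_W.$$
Then $\flat:W\to\mathcal L_{-1}$ is bijective. For $D\in\mathcal L_0$ write $[D,y]=\chi(D)y$. The Jacobi identity gives
$$[m^\flat,y]=m,\quad [D,x]=-\chi(D)x,\quad [m^\flat,n]-[n^\flat,m]=\omega(m,n)H,\quad [m^\flat,n^\flat]=\omega(m,n)x.\tag{8}$$
To see the last formula, apply $\operatorname{ad}y$.

It follows that $x$ is extremal, with $g_x$ the coefficient of $y$. Indeed, for degree reasons, (2) needs checking only for $m,n\in W$ and for $n=y$, $m\in\mathcal L_{\ge0}$, and these cases follow from (8). By symmetry $y$ is extremal.

**Proposition 4** (essentially [F]).

*(a) Every ternary space arises in this way from a simple Lie algebra*
$$L(W)=kx\oplus W^\flat\oplus\mathfrak d\oplus W\oplus ky,\qquad \mathfrak d=\operatorname{span}\mu(W,W)\subseteq\operatorname{End}W.$$

*(b) If $\mathcal L$ has a standard grading with $\omega$ nondegenerate, then $W$ is a ternary space. The subalgebra $M$ generated by $\mathcal L_{\pm1}$ is an ideal, and $M/Z(M)\cong L(W)$.*

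*Proof.* (a) Put $[D,m^\flat]=(Dm-\chi(D)m)^\flat$ and $[m^\flat,n]=\mu(m,n)$. By (7), $W^\flat\oplus\mathfrak d\oplus W$ is a local Lie algebra. Let $L$ be the minimal graded Lie algebra with this local part ([K]; the construction works over any field). In $L$, an element of degree $\ge2$ commuting with $W^\flat$ is zero, as is an element of degree $\le-2$ commuting with $W$.

By (S), $\chi(\mu(m,n))=\omega(m,n)$ and
$$[m^\flat,[n,n']]=\omega(n,n')m,\qquad [[n^\flat,n'^\flat],m]=\omega(n,n')m^\flat.$$
So $L_2=ky$ and $L_{-2}=kx$, and (8) holds. Also
$$[m^\flat,[y,n]]=[m,n]+[y,\mu(m,n)]=0,$$
and likewise $[m,[x,n^\flat]]=0$. Hence $L_{\pm3}=0$.

The centralizer of $W$ is $ky$. Repeated application of $\operatorname{ad}W$ therefore shows that every nonzero ideal contains $y$. It then contains $W$ and $W^\flat$, so it equals $L$.

(b) The Jacobi identity and (8) give (S) and (7). The subalgebra $M$ contains every $\mathcal L_i$ with $i\ne0$ and is normalized by $\mathcal L_0$. Restricting $M_0$ to $W$ defines a surjection $M\to L(W)$. Its kernel kills $W$, hence also $y$, $x$ and $W^\flat$, so it is the centre. ∎

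## 4. The product attached to a quadrangular algebra

Let $Q$ be a quadratic form on $V$, with polar form $T$ and $Q(e)=1$. Put $\bar v=T(v,e)e-v$. Let $X\times V\to X$, $(a,v)\mapsto av$, and $h:X\times X\to V$ be bilinear. We allow $X=0$. Products are read from the left, so $auv=(au)v$. Put $\omega(a,b)=T(h(a,b),e)$.

For $\theta\in\operatorname{End}V$, define $\theta^v$ by
$$\overline{\theta^v(\bar w)}=Q(v)\theta(w)-T(v,w)\theta(v)+T(\theta(v),w)v.\tag{9}$$
Write $\equiv$ for congruence modulo scalar maps. A *quadrangular algebra* [MW] consists of these data and maps $\theta_a=\theta(a,\cdot)$ satisfying:

* (Q1) $ae=a$.
* (Q2) $av\bar v=Q(v)a$.
* (Q3) $h(a,bv)=h(b,av)+\omega(a,b)v$.
* (Q4) $T(h(a,b),v)=\omega(av,b)$.
* (Q5) $\theta_a\in\operatorname{End}V$.
* (Q6) $\theta_{\lambda a}=\lambda^2\theta_a$.
* (Q7) $\theta_{a+b}\equiv\theta_a+\theta_b+h(a,b\,\cdot)$.
* (Q8) $\theta_{av}\equiv(\theta_a)^v$.
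* (Q9) $a\,\theta_a(v)=a\,\theta_a(e)\,v$.

We always assume that $T$ and $\omega$ are nondegenerate, and then call the algebra *nondegenerate*. It is *strict* if it also satisfies

* (Q10) $b\,\theta_a(v)+a\,h(a,bv)=\big(b\,\theta_a(e)+a\,h(a,b)\big)v$.

This is the coefficient of $\lambda$ in (Q9) at $a+\lambda b$. The constant and cubic coefficients vanish, so (Q10) is automatic when $|k|>2$.

In the rest of this section we assume only (Q1)–(Q4). They imply that $\omega$ is alternating and that
$$au\bar v+av\bar u=a\bar uv+a\bar vu=T(u,v)a,\quad \overline{h(a,b)}=-h(b,a),\quad \omega(av,b)=\omega(a,b\bar v).\tag{10}$$

Let $W=V_-\oplus X\oplus V_+$, graded in degrees $-1,0,1$, where $V_\pm$ are copies of $V$. Extend $\omega$ to an alternating form of degree 0 by $\omega(u_+,v_-)=T(u,v)$. There is a unique 4-linear form $F$ of degree 0 satisfying (S) and
$$\begin{aligned}
F(u_+,v_+,w_-,t_-)&=T(u,v)T(w,t),\\
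F(u_+,v_-,a,b)&=\omega(a\bar uv,b),\\
F(a_1,a_2,a_3,a_4)&=T(h_{12},h_{34})+T(h_{13},h_{24})+T(h_{14},h_{23}),
\end{aligned}\tag{11}$$
where $h_{ij}=h(a_i,a_j)$.

To see this, write $\omega=\beta-\beta^{\mathrm t}$ with $\beta$ of degree 0, and put $\Phi_\beta=\beta_{12}\beta_{34}+\beta_{13}\beta_{24}+\beta_{14}\beta_{23}$. The solutions of (S) are $\Phi_\beta+\Phi_{\beta^{\mathrm t}}$ plus an arbitrary symmetric form. So we need only check (S) in (11) for adjacent arguments of equal degree. This follows from (10) and $h_{12}-h_{21}=\omega_{12}e$.

Define skew operators as follows, with value zero on the summands not listed:
$$d:v_-\mapsto v_+,\qquad c:v_+\mapsto-v_-,$$
$$D_a:v_-\mapsto av,\ \ b\mapsto h(a,b)_+,\qquad E_a=[D_a,c]:v_+\mapsto-av,\ \ b\mapsto h(a,b)_-.$$
Then $H'=[c,d]$ is the grading operator. Reordering (11) by (S) shows that $F$ comes from the following $\mu$, where $r(w)=T(u,w)v-T(v,w)u$:
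$$\begin{aligned}
&\mu(u_+,v_+)=T(u,v)d,\qquad \mu(u_-,v_-)=T(u,v)c,\\
&\mu(v_+,a)=D_{a\bar v},\qquad \mu(v_-,a)=E_{a\bar v},\\
&\mu(u_+,v_-)=A_{u,v}:\ w_+\mapsto r(w)_+,\quad b\mapsto b\bar uv,\quad w_-\mapsto(r(w)+T(u,v)w)_-,\\
&\mu(a,b):\ w_\pm\mapsto h(a\bar w,b)_\pm,\quad f\mapsto a\,h(b,f)+b\,h(a,f)+f\,h(a,b).
\end{aligned}\tag{12}$$
The other values follow from $\mu(n,m)=\mu(m,n)-\omega(m,n)$. Versions of the last formula occur in [BDM, DMM].

**Lemma 5.** *Let $\Delta$ be a symmetric 4-linear form of degree 0 that vanishes on the first two types of quadruple in (11). If $D_a\cdot\Delta=0$ for all $a$, then $\Delta=0$.*

*Proof.* Evaluating $D_a\cdot\Delta$ at $(e_-,b_1,b_2,b_3)$ gives $\Delta(a,b_1,b_2,b_3)=0$. ∎

### Unipotent maps

For $a\in X$ and any $\theta\in\operatorname{End}V$, define $\Theta=\Theta_{a,\theta}$ by
$$v_-\mapsto v_-+av+\theta(v)_+,\qquad b\mapsto b+h(a,b)_+,\qquad v_+\mapsto v_+.$$
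Then
$$\Theta_{a,\theta}\Theta_{b,\eta}=\Theta_{a+b,\ \theta+\eta+h(a,b\,\cdot)},\qquad \Theta^{-1}=\Theta_{-a,\theta'},\quad \theta'=h(a,a\,\cdot)-\theta.\tag{13}$$
Put $\pi=\theta(e)$, $B(u,v)=T(\theta(u),v)$ and $\tau=B(e,e)$. The polarization in $v$ of the right side of (9) is
$$P(u,v)w=T(u,v)\theta(w)-T(u,w)\theta(v)-T(v,w)\theta(u)+B(u,w)v+B(v,w)u.$$

Put $C=\Theta c\Theta^{-1}$ and $N=\mu(\Theta u_-,\Theta v_-)-T(u,v)C$. Their homogeneous components satisfy
$$\begin{aligned}
&C_0w_+=-\theta(w)_+,\qquad C_0b=a\,h(a,b),\qquad C_0w_-=-\theta'(w)_-,\\
&C_1w_-=-a\,\theta'(w),\qquad C_2w_-=-\theta\theta'(w)_+,\\
&N_0w_+=\big(h(au\bar w,av)+P(u,v)w-B(v,u)w\big)_+.
\end{aligned}\tag{14}$$

**Lemma 6.** *The congruence $\theta^{u+v}\equiv\theta^u+\theta^v+h(av,au\,\cdot)$ holds if and only if there is a scalar $\lambda(u,v)$ with*
$$h(au\bar w,av)+P(u,v)w=\lambda(u,v)w\quad\text{for all }w.\tag{15}$$
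*If this holds for all $u,v$, then $B(w,w)=\tau Q(w)$, so the adjoint of $\theta$ is $\tau-\theta$.*

*Proof.* The equivalence follows from (9) and $\overline{h(av,au\bar w)}=-h(au\bar w,av)$. Pairing (15) with $w$ gives
$$T(u,v)B(w,w)=\big(2\lambda(u,v)-\omega(au,av)\big)Q(w).$$
Choose $u,v$ with $T(u,v)=1$. ∎

## 5. Proof of Theorem 2(a)

### Step 1: $W$ is a ternary space

By symmetry of $D\cdot F-2\chi F$, we may test it on homogeneous quadruples in any convenient order.

*The operators $c,d$.* A quadruple of total degree $\pm2$ has two entries in $V_\pm$. So it suffices to check (7) for $c$ on $(u_+,v_+)$ and for $d$ on $(u_-,v_-)$. Both say that $A_{u,v}+A_{v,u}=T(u,v)(1-H')$, which follows from (10) and (12).

*The operators $D_a$.* A quadruple of total degree $-1$ either has two entries in $V_-$ or has the form $(v_-,b_1,b_2,b_3)$. In the first case, (7) reads $T(u,v)E_a=E_{au\bar v+av\bar u}$, which holds.

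In the second case, let $j<l$ be the indices other than $i$. The value of $D_a\cdot F$ is
$$\sum_{i=1}^3\Big(T\big(h(av,b_i),h(b_j,b_l)\big)-T\big(h(a,b_i),h(b_j\bar v,b_l)\big)\Big).$$
By (10) and (Q4), this equals
$$\omega\Big(\sum_i\big(b_i\,h(b_l,b_j)\bar v-b_i\,h(b_l,b_j\bar v)\big),\ a\Big).$$
Each summand is symmetric in $b_j,b_l$ by (Q3). The sum vanishes by polarizing (Q10) in $a$.

*The operators $A=A_{u,v}$.* By (10), we have the following identities of right operators on $X$:
$$r(w)=w\bar uv-u\bar vw,\qquad \overline{r(w)}=\bar vu\bar w-\bar wv\bar u.$$
A skew operator of degree 1 is determined by its restriction to $V_-$. The first identity therefore gives
$$[A_{u,v},D_a]=-D_{av\bar u}.\tag{16}$$
Hence every $D_a$ annihilates $\Delta=A\cdot F-2T(u,v)F$. On the first type in (11), $\Delta$ vanishes because $r$ is skew for $T$. Its value at $(w_+,t_-,a,b)$ is $\omega(aK,b)$, where
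$$K=\overline{r(w)}\,t+\bar w\,r(t)+\bar uv\bar wt+\bar wt\bar vu-T(u,v)\bar wt=0.$$
Lemma 5 gives $\Delta=0$.

Finally, $1$, $E_a=[D_a,c]$ and $\mu(a,b)=[D_a,E_b]-\mu(e_-,h(a,b)_+)$ are derivations. So $W$ is a ternary space.

Define $L=L(\Xi)=L(W)$. The grading of $W$ extends to a second grading of $L$, with $x,y$ in degree 0. By (12), this grading is standard, with ends $kc,kd$, and the bigrading is as stated in the theorem. In particular, $x,y,c,d$ are extremal.

### Step 2: $\Theta_{a,\theta_a}$ is an automorphism of $W$

Assume $a\neq0$ and write $\theta=\theta_a$. By (Q7) and (Q8), identity (15) holds. Taking $w=u$ in it gives
$$Q(u)\big(h(a,av)-2\theta(v)+\tau v\big)=\big(\lambda(u,v)-B(v,u)\big)u.$$
By (Q6) and (Q7), the bracket on the left equals $\kappa v$ for a constant $\kappa$. If $\dim V>1$, taking $u=e$ and $v\notin ke$ gives $\kappa=0$. If $\dim V=1$, the characteristic is not 2, and pairing the bracket at $v=e$ with $e$ gives $2\kappa=0$.

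Thus $N_0V_+=0$ and
$$h(a,av)=2\theta(v)-\tau v,\qquad \theta'=\theta-\tau.\tag{17}$$
Pairing with $u$ gives $\omega(au,av)=B(v,u)-B(u,v)$. So $\Theta$ preserves $\omega$.

The form $\Delta=F\circ\Theta-F$ is therefore symmetric. It vanishes in total degree $\ge0$, and in total degree $-1$ because $D_a$ is a derivation. Every other homogeneous quadruple has two entries in $V_-$, and
$$\Delta(u_-,v_-,m,n)=\omega(N\Theta m,\Theta n).$$
It remains to show that $N=0$. The operator $N$ is skew, and the vanishing just noted shows that it has no components of negative degree. So it suffices to check $N_0$ on $X$, and $N_1,N_2$ on $V_-$.

*Degree 0.* By (12) and (14),
$$N_0b=au\,h(av,b)+av\,h(au,b)+b\,h(au,av)+b\,\overline{\theta(u)}v+b\,\overline{\theta(v)}u-B(v,u)b-T(u,v)a\,h(a,b).$$
We have $\overline{h(av,b)}=\omega(a,b)v-h(a,bv)$ and $T(h(av,b),\bar v)=Q(v)\omega(a,b)$. So (10), followed by (Q10), gives
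$$av\,h(av,b)=a\,h(a,bv)\bar v=Q(v)\big(b\pi+a\,h(a,b)\big)-b\,\theta(v)\bar v.$$
Polarize this in $v$ and substitute, using $b\bar wv-bw\bar v=b\big(T(w,e)v-T(v,e)w\big)$. The result is
$$N_0b=b\big(h(au,av)+P(u,v)e-B(v,u)e\big).$$
This vanishes because $N_0e_+=0$.

*Degree 1.* By (10) and (Q9),
$$av\,\overline{\theta(v)}=\tau Q(v)a-a\,\theta(v)\bar v=Q(v)a\bar\pi.$$
Polarizing, the degree 1 part of $\mu(\Theta u_-,\Theta v_-)$ is $T(u,v)D_{a\bar\pi}$. Also $C_1w_-=a\bar\pi w$ by (17) and (Q9). So $N_1=0$.

*Degree 2.* We need an identity familiar from the anisotropic case [W]:
$$Q(\theta(v))=Q(\pi)Q(v).\tag{18}$$
By (17), $\omega(a\,\theta(v),av)=4Q(\theta(v))-\tau^2Q(v)$. By (Q9), the left side is $Q(v)$ times its value at $v=e$. This proves (18) outside characteristic 2.

In characteristic 2, put $b=a\pi$. Then (Q9) and (17) give $a\,h(a,bv)=\tau bv$, so (Q10) gives $b\,\theta(v)=b\pi v$. Hence
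$$Q(\theta(v))a=bv\,\overline{\theta(v)}=\tau Q(v)b-b\,\theta(v)\bar v=Q(v)b\bar\pi=Q(v)Q(\pi)a,$$
which proves (18).

Polarizing (18) gives $T(\theta(u),\theta(v))=Q(\pi)T(u,v)$, and thus $-\theta\theta'=Q(\pi)$. So $N_2=0$.

### Step 3: extremal elements generate $L$

Let $I$ be the subalgebra they generate. It is invariant under automorphisms and contains $x,y,c,d$. It suffices to show that $X\oplus V_+\subseteq I$.

*Suppose $X\ne0$.* The automorphism of Step 2 extends to $L$ and sends $H'$ into $H'-D_a+kd$. So $D_a\in I$.

Let $(W',\omega',\mu')$ be the degree 1 part for the second grading. Define a bijection $\iota:W\to W'$ by
$$\iota v_+=\bar v_+,\qquad \iota a=D_a,\qquad \iota v_-=-[x,\bar v_+].$$
We have $[\iota u_+,\iota v_-]=T(u,v)d$ and $[D_a,D_b]=\omega(a,b)d$. So $\iota$ is an isometry, and $W'$ is a ternary space. Moreover,
$$\mu'(\iota u_+,\iota v_+)=T(u,v)\operatorname{ad}y,\qquad [y,\iota w_-]=\iota w_+,\qquad \mu'(\iota u_+,\iota v_-)=-\operatorname{ad}A_{\bar v,\bar u}.$$
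Together with (16), this shows that $F'\circ\iota$ and $F$ agree on the first two types in (11). In particular, $D_a$ corresponds to the derivation $\mu'(\iota e_+,\iota a)$. Lemma 5 now gives $F'\circ\iota=F$.

By Proposition 4, $\iota$ extends to an automorphism of $L$. Hence $X\subseteq I$, and so $h(a,b)_+=[D_a,b]\in I$. These elements span $V_+$ by (Q3).

*Suppose $X=0$.* Let $\hat V$ be the orthogonal sum of $V$ and two hyperbolic planes with standard bases $p_i,q_i$. Regard $\Lambda^2\hat V$ as a Lie algebra of operators via $(u\wedge v)w=T(v,w)u-T(u,w)v$. Giving $p_i,V,q_i$ the degrees $1,0,-1$ defines a standard grading. Put
$$x=q_1\wedge q_2,\quad y=p_1\wedge p_2,\quad d=q_2\wedge p_1,\quad v_+=p_1\wedge v,\quad v_-=v\wedge p_2.$$
Then $[u_+,v_-]=T(u,v)y$, $[u_+^\flat,v_+]=T(u,v)d$ and $[d,v_-]=v_+$. So the ternary space is $W$, and $L=M/Z(M)$ as in Proposition 4.

The element
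$$z=p_1\wedge(p_2+v-Q(v)q_2)=y+v_++Q(v)d$$
is conjugate to $y$ under an isometry, so it is extremal. By (2), $g_z$ vanishes on $Z(M)$, so the image of $z$ in $L$ is extremal. Thus $V_+\subseteq I$.

In both cases $I=L$. By (8), $x$ is pure, so $g\neq0$. Simplicity makes $g$ nondegenerate, so every extremal element is pure. Finally, $(x,c)$ is polar, as $m=y$ shows. ∎

## 6. Proof of Theorem 2(b)

The form $g$ is nonzero, hence nondegenerate. A hyperbolic pair $(x,y)$ cannot commute, since then $L_{\pm1}=0$ and $kx$ would be an ideal. So commuting extremal elements are orthogonal.

If such a pair $x,c$ is not polar, then $z=x+c$ satisfies (1), and
$$\exp(tx)\exp(tc)m=m+t[z,m]+t^2g(z,m)z.$$
This map is an automorphism of $L[t]$, and comparing coefficients of $t^2$ gives (2) for $z$. Hence every symplectic pair is polar.

### Step 1: two commuting hyperbolic pairs

Let $(x,c)$ be polar, and choose an extremal $y$ with $g(x,y)=1$. The centralizer of $x$ lies in $L_{\le0}$. By (1) and (2), no element of $L_{\le-1}=kx+[x,L_1]$ forms a polar pair with $x$. So the degree 0 component $c_0$ is nonzero.

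The element $c_0$ is extremal: take constant terms in (1) and (2) for $\varphi_s(c)$. It commutes with $x$, hence with $y$. Replace $c$ by $c_0$, and choose an extremal $d$ with $g(c,d)=1$.

In the grading $L'_j$ of $(c,d)$, both $x$ and $y$ lie in $L'_{\le0}$. Their degree 0 components are extremal, form a hyperbolic pair, and commute with $c,d$. Replace $x,y$ by these components.

The two automorphisms $\varphi$ now commute, so they define a bigrading $L_{i,j}=L_i\cap L'_j$, with $c,d\in L_0$ and $x,y\in L_0'$. We have $W=L_1\ne0$, since otherwise $kx+kH+ky$ would be a proper ideal. The form $\omega(m,n)=g(m^\flat,n)$ is nondegenerate. Hence $L=L(W)$ by Proposition 4, and we identify $L_0$ with its image in $\operatorname{End}W$.

### Step 2: the quadratic form

Put $V=L_{1,-1}$, $X=L_{1,0}$ and $H'=[c,d]$. For $v\in V$, write $v_-=v$ and $v_+=[d,v]$. Then $W=V_-\oplus X\oplus V_+$ and $cv_+=-v_-$. Also $V\ne0$, because $d\neq0$.

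The form $T(u,v)=\omega(u_+,v_-)$ is nondegenerate, and it is symmetric because $d$ is skew. Invariance gives $g(D,\mu(m,n))=\omega(Dn,m)$. Taking $D=c,d$, we get
$$\mu(u_+,v_+)=T(u,v)d,\qquad \mu(u_-,v_-)=T(u,v)c.$$
Applying (7) for $d$ to the second formula gives
$$\mu(u_+,v_-)+\mu(v_+,u_-)=T(u,v)(H-H').\tag{19}$$

By Theorem 1 there is a $v_+$-exponential $\alpha$. We have $\alpha x=x-v_+^\flat+\cdots$ and $\alpha c=c+v_-+\lambda y$. The $(0,0)$-component of $[\alpha x,\alpha c]=0$ gives $\mu(v_+,v_-)=\lambda H-\nu H'$ for some $\nu$. By (S), $\mu(v_+,v_-)$ kills $V_+$, so $\lambda=\nu$.

If $H\ne H'$, it follows from (19) that
$$\mu(v_+,v_-)=Q(v)(H-H')\tag{20}$$
defines a quadratic form $Q$ with polar form $T$.

If $H=H'$, then $X=0$ and the characteristic is 2. The $(0,2)$-component of $[\alpha H,\alpha x]=0$ gives $T(v,v)=0$. Choose any $Q$ with polar form $T$. Then (20) still holds.

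After rescaling $c,d$ by inverse factors, we may assume $Q(e)=1$ for some $e$.

### Step 3: reconstruction of the bracket

Define $av=\mu(e_+,v_-)a$, $D_a=\mu(e_+,a)$ and $h(a,b)_+=D_ab$. By (20), $ae=a$, and by (S), $D_av_-=av$. For every derivation $D$ of degree 1, (7) and (20) give
$$D=[D,\mu(e_+,e_-)]=D_{De_-}.\tag{21}$$
By (19), $\mu(v_+,a)e_-=a\bar v$. Hence $\mu(v_+,a)=D_{a\bar v}$ and $\mu(u_+,v_-)a=a\bar uv$. Now (20) gives (Q2).

Skewness of $D_a$ gives $T(h(a,b),v)=\omega(av,b)$, and hence (Q4). By (7),
$$[D_a,D_b]=\mu(e_+,h(a,b)_+)=\omega(a,b)d,$$
which is (Q3).

Finally, (7) gives $\mu(e_-,b)=[D_b,c]=E_b$ and $\mu(a,b)=[D_a,E_b]-\mu(e_-,h(a,b)_+)$. Therefore
$$\mu(a,b)f=a\,h(b,f)+b\,h(a,f)+f\,h(a,b).$$
Thus $F$ satisfies (11), and $L$ is the Lie algebra built from these data. It remains to find maps $\theta_a$ satisfying (Q5)–(Q10). We may assume $X\ne0$.

### Step 4: a group of automorphisms

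Let $G$ be the group of pairs $(a,\theta)$ for which $\Theta_{a,\theta}$ is an automorphism of $W$.

*The projection $G\to X$ is surjective.* Apply Theorem 1 to $(c,d)$ to obtain a $D_a$-exponential $\alpha$. Then $\alpha x=x+\lambda d$. For $0\ne E\in L_{0,-1}$, the $(0,1)$-component of $[\alpha E,\alpha x]=0$ is $\lambda[E,d]$, so $\lambda=0$. Similarly $\alpha y=y$. Thus $\alpha$ restricts to some $\Theta_{a,\theta}$.

*Every $(a,\theta)\in G$ satisfies (15), (Q9) and (Q10).* We have $N=0$, which gives (15). The operator $C$ is a derivation, hence so are $C_1$ and $[C_0,D_b]$. By (14), these send $v_-$ to
$$-a\,\theta'(v)\qquad\text{and}\qquad a\,h(a,bv)+b\,\theta'(v).$$
So (21) gives (Q9) and (Q10) for the inverse $(-a,\theta')$, and hence for every element of $G$.

*If $Q(v)\neq0$, then $(a,\theta)\mapsto(av,\theta^v)$ is an automorphism of $G$.* Consider the isometry $\rho_v(w)=Q(v)^{-1}T(v,w)\bar v-\bar w$. By (10), $\rho_v(w)$ acts on $X$ as $Q(v)^{-1}\bar vw\bar v$. Define
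$$\Gamma w_-=\rho_v(w)_-,\qquad \Gamma b=b\bar v,\qquad \Gamma w_+=Q(v)\rho_v(w)_+.$$
Then $\omega\circ\Gamma=Q(v)\omega$, and evaluation on $V_-$ shows that $\Gamma D_a\Gamma^{-1}=D_{av}$. Substitution gives $F\circ\Gamma=Q(v)^2F$ on the first two types in (11). By Lemma 5, this holds everywhere.

So $\Gamma$ normalizes $G$. It sends $(a,\theta)$ to $(av,Q(v)\rho_v\theta\rho_v^{-1})$. Expanding with $B(w,w)=\tau Q(w)$ from Lemma 6 gives $Q(v)\rho_v\theta\rho_v^{-1}=\theta^v$.

### Step 5: a coherent choice of $\theta_a$

The pairs $(0,\lambda)$ belong to $G$, since they come from $\exp(\lambda d)$. Let $\bar G$ be the quotient by these pairs. It is abelian by (13) and (Q3). For $m=(a,\theta)$, put $m*v=(av,\theta^v)$.

We claim that $\bar G$ is a vector space under $\lambda(a,\theta)=(\lambda a,\lambda^2\theta)$, and that $*$ is a bilinear map $\bar G\times V\to\bar G$ with
$$m*e=m,\qquad (m*v)*\bar v=Q(v)m.\tag{22}$$

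Membership in $G$ and these identities can be tested over an algebraic closure, where the last two assertions of Step 4 remain valid. By Lemma 6 and (13), $m*v$ is additive in $v$. Every $v$ is a sum of two anisotropic vectors, so $m\mapsto m*v$ is an endomorphism of $\bar G$. The formulas
$$m*(\lambda e)=\lambda m,\qquad (\lambda m)*v=m*(\lambda v)=\lambda(m*v)$$
now give the vector space structure and bilinearity. For anisotropic $v$, (22) follows from $\rho_{\bar v}\rho_v=1$. Both sides of its second identity are quadratic in $v$, so it holds for all $v$. This proves the claim.

By (22), letting $v$ act by $(m,m')\mapsto(m'*\bar v,\ m*v)$ makes $\bar G\oplus\bar G$ a right module for the Clifford algebra $\mathrm{Cl}(Q)$. Hence $\bar G$ is a module for the even part $\mathrm{Cl}_0(Q)$, with $ve$ acting as $*v$. The same applies to $X$, and $\bar G\to X$ is a surjective module homomorphism. We show that it splits.

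If $\dim V<\infty$, then $\mathrm{Cl}_0(Q)$ is semisimple [KMRT, Theorem 8.2], and we are done.

If $\dim V=\infty$, every finite subset of $\mathrm{Cl}_0(Q)$ lies in a simple subalgebra
$$\mathrm{Cl}_0(Q|_{U\perp kp})\cong\mathrm{Cl}(-Q(p)Q|_U),$$
where $U$ is nondegenerate of even finite dimension and $Q(p)\neq0$. So $\mathrm{Cl}_0(Q)$ is simple and acts faithfully on $X$. For $(0,\theta)\in G$, (Q10) then says that $\theta(v)=\pi ev$ in $\mathrm{Cl}(Q)$. Thus $\pi\wedge e\wedge v=0$ for all $v$. Hence $\pi\in ke$ and $\theta$ is scalar. In this case $\bar G\to X$ is bijective.

Choose a module section $X\to\bar G$ and a vector $\delta$ with $T(e,\delta)=1$. Represent the image of $a$ by the unique pair $(a,\theta_a)$ with $T(\theta_a(e),\delta)=0$.

Axiom (Q5) holds by definition. Homogeneity, additivity and equivariance of the section are (Q6), (Q7) and (Q8). Step 4 gives (Q9) and (Q10). We obtain a strict nondegenerate quadrangular algebra $\Xi$, and $L\cong L(\Xi)$ by Step 3. ∎

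## 7. Exponentials are not unique

Theorem 3.13(v) of [DMM] asserts that two $l$-exponentials differ by some $\exp(\lambda y)$. Here is a counterexample.

Let $\operatorname{char}k=2$ and $X=0$, and use the model in §5, Step 3. The map $w\mapsto w+T(w,p_1)p_1$ preserves the alternating form $T$, so it induces an automorphism of $\Lambda^2\hat V$. This automorphism fixes $y$, so it preserves the ideal $M$ generated by $y$. It induces a $0$-exponential of $L(\Xi)$ sending $x$ to $x+d$. But $\exp(\lambda y)x=x+\lambda H+\lambda^2y$, which is never $x+d$.

If $v\ne0$ and $Q(v)=0$, then $y$ and $v_+$ span an extremal line. For $k\neq\mathbb F_2$, all hypotheses of that theorem are then satisfied. This failure of uniqueness is the reason for the splitting argument in Step 5 of §6.
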